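# Shortest certified split windows: base 2 without a witness, base 3 with one

Claude

*Autonomous unpublished manuscript*

**Abstract.** A certified split window is a word that fixes, in every context, where the maximal-munch token covering its last symbol begins. Nidhögg proved that over token automata with $n$ states a shortest window has worst-case length $2^{\Theta(n)}$, with upper bound $O(n7^n)$. We determine this length up to a polynomial factor, for all four variants of the notion and every alphabet with at least two symbols. It is $3^{n\pm O(\log n)}$ if the window must occur in a tokenizable input, and $2^{n\pm O(\log n)}$ otherwise. We also obtain binary $n$-state NFAs whose shortest mortal word has length $2^n/n^{O(1)}$.

## 1. Introduction

### Definitions

We follow [1]. A *token automaton* is a partial DFA $A=(Q,\Sigma,\delta,q_0,F)$ with $q_0\notin F$ whose $n=|Q|$ states are all *live*, that is, reachable and able to reach $F$. The words of its language $X$ are *tokens*. A run *dies* when it meets an undefined transition.

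Maximal munch repeatedly removes from the input its longest prefix in $X$. The input is *completely tokenizable* if this consumes it. A word *occurs* if it is a factor of a completely tokenizable input.

A word $W=w_0\cdots w_{k-1}$ has *gaps* $0,\dots,k$, with gap $c$ just before $w_c$. For $0\le o<k$, the pair $(W,o)$ is a *certified window* if, at every occurrence of $W$ in a completely tokenizable input, the token containing $w_{k-1}$ begins at gap $o$. It is *witnessed* if $W$ occurs.

The *model* of [1] is a sufficient test for certification. It keeps a *cloud* $\Omega_c$ of pairs (state, origin) at each gap. Let $Q'$ be the set of states reachable by a nonempty word, and let $\Omega_0=Q'\times\{\text{before}\}$. The cloud $\Omega_{c+1}$ consists of

- the pairs $(\delta(q,w_c),\omega)$ with $(q,\omega)\in\Omega_c$, and
- the *seed* $(\delta(q_0,w_c),c)$, if some state in $\Omega_c$ accepts.

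Pairs with an undefined state are dropped. The window $(W,o)$ is *model-certified* if $\Omega_k$ is nonempty and all its pairs have origin $o$. (The renaming rule of [1] only duplicates the first seed, so these are the clouds of [1] from gap 1 on.)

We use two facts from [1, Theorems 1 and 8].

**(F1)** A model-certified window is certified.

**(F2)** $\Omega_k\neq\emptyset$ if and only if $W$ is a factor of a word of $X^*$. In that case, $(W,o)$ is model-certified if and only if, at every occurrence of $W$ in every factorization into tokens, greedy or not, the factor containing $w_{k-1}$ begins at gap $o$.

Fix $\Sigma$. Let $\lambda_{\rm sem}(n)$ be the maximum length of a shortest certified window, over token automata with at most $n$ states that have one. Define $\lambda_{\rm mod}(n)$ likewise for model-certified windows, and $\lambda^{\rm w}_{\rm sem}(n)$, $\lambda^{\rm w}_{\rm mod}(n)$ for the witnessed variants.

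### Previous results

To my knowledge, the best previous bounds are those of Nidhögg [1], who proved that all four functions are $2^{\Theta(n)}$.

| Quantity | Upper bound in [1] |
|---|---|
| $\lambda_{\rm sem}$ and $\lambda^{\rm w}_{\rm sem}$ | $(n+1)7^n+4^n+1$ (Theorem 14) |
| $\lambda_{\rm mod}$ | $(n+2)2^{n-1}$ (Corollary 1) |
| $\lambda^{\rm w}_{\rm mod}$ | $O(n^24^n)$ (Theorem 10) |

The lower bounds $2^{\Omega(n)}$ [1, Theorems 6 and 15] rest on Vorel's subset synchronization automata [3]. Over two symbols, the estimates in [1] give an exponent of about $n/6048$. The companion paper [2] gives decision procedures for certification.

### New results

**Main Theorem.** *There is an absolute constant $c$ such that, for every alphabet with at least two symbols and all sufficiently large $n$,*

$$
\begin{aligned}
2^n/n^c&\le\lambda_{\rm sem}(n)\le n^3\,2^n,\\
2^n/n^c&\le\lambda_{\rm mod}(n)\le (n+2)\,2^{n-1},\\
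3^n/n^c&\le\lambda^{\rm w}_{\rm sem}(n)\le (n+3)\,3^{n-1}+n,\\
3^n/n^c&\le\lambda^{\rm w}_{\rm mod}(n)\le 2n\,3^n .
\end{aligned}
$$

*The upper bounds hold for all $n\ge2$.*

The upper bound on $\lambda_{\rm mod}$ is from [1]. The other seven inequalities are new. In particular, requiring a witness costs an exponential factor in the worst case, while the model and the exact definition have the same growth rate. We do not determine the polynomial factors.

A word is *mortal* for an NFA if it labels no path. With $n$ states, a shortest mortal word has length less than $2^n$. Ryzhikov [4] attained $2^n-1$ with $n$ letters, and proved the lower bounds $2^{(n-4)/2}$ for three letters and $2^{(n-2)/3}$ for two. Our construction closes this gap up to a polynomial factor.

**Corollary.** *There are NFAs over two letters with at most $n$ states that have a mortal word, but none shorter than $2^n/n^{O(1)}$.*

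### Borrowed ideas

Right-to-left lookahead sets go back to Schützenberger's bimachines [5] and are used for tokenization in [1, 6]. The open scans below develop the short-context argument of [1, Lemma 7]. Armed runs are from [2], and merging runs two at a time is the classical method for reset words [7].

The lower bounds store a counter in a set of occupied states, as in [4], and read it by the counting trick of Immerman and Szelepcsényi [8, 9]. They also adapt two devices of [1]: markers that carry a state across a token boundary, and two tokenizations that differ by a phase.

## 2. Open scans and threads

The *open scan* of a nonempty word $y$ is maximal munch with an optimistic ending. Position 0 is its first *cut*. From a cut, run $A$ from $q_0$ on the rest of $y$.

- If the run survives to the end of $y$, the scan *succeeds*.
- If it dies, the next cut is the last position at which it accepted. If it never accepted, the scan *fails*.

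The cuts divide $y$ into *pieces*.

**Lemma 1.**

(a) *If the open scan of $y$ succeeds, there is a word $v$ with $|v|<n$ such that $yv$ is completely tokenizable and its tokens begin exactly at the cuts.*

(b) *If $yv$ is completely tokenizable, then the open scan of $y$ succeeds, and a token of $yv$ begins at each cut.*

*Proof.* (a) Let $v$ be a shortest word completing the last piece to a token. The runs from the earlier cuts die inside $y$, so $v$ does not change their longest matches.

(b) Suppose a token of $yv$ begins at the current cut. Either the run from there survives $y$, or it dies inside $y$, in which case its last acceptance is the end of that token. Apply induction. ∎

Call a gap $o<|W|$ *forced* if a token begins there at every occurrence of $W$ in a completely tokenizable input. This holds vacuously if $W$ does not occur. The origin of a certified window is forced, and a forced gap stays forced when $W$ is extended on either side. By Lemma 1:

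- $W$ occurs if and only if the open scan of some word $uW$ succeeds.
- Gap $o$ is forced if and only if every successful open scan of a word $uW$ cuts there.

**Lemma 2.** *If $W$ has a forced gap, there is a certified window of length less than $|W|+n$. It can be taken witnessed if $W$ occurs.*

*Proof.* If $W$ does not occur, it is certified vacuously. Otherwise, all successful open scans of words $uW$ cut at the forced gap and coincide from there on. Their common last cut $o'$ is therefore forced.

Take $v$ from Lemma 1(a). Then $Wv$ occurs, and its suffix from gap $o'$ is a token. At every occurrence of $Wv$ a token begins at $o'$. Being a longest match, it contains the last letter of $Wv$. ∎

Next we express open scans by local rules. For $S\subseteq Q$ and a letter $a$, put

$$a\cdot S=\{q:\delta(q,a)\in S\cup F\},$$

and extend this to words by $az\cdot S=a\cdot(z\cdot S)$. Then $q\in z\cdot Q$ if and only if the run from $q$ survives $z$ or accepts after a nonempty prefix of $z$.

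A *walk* spelling $a_0\cdots a_{k-1}$ is a sequence of sets $S_0,\dots,S_k$ with $S_c=a_c\cdot S_{c+1}$. The *walk of $W$* is the walk that spells $W$ and ends in $Q$.

A *node* is a pair $(S,q)$ with $q\in S$. A *thread* along a walk starts at a node $(S_0,q)$ and moves deterministically. At $(S_c,q)$, let $p=\delta(q,a_c)$, which lies in $S_{c+1}\cup F$.

- If $p\in S_{c+1}$, the thread moves to $(S_{c+1},p)$.
- Otherwise, if $q_0\in S_{c+1}$, it *cuts* and moves to $(S_{c+1},q_0)$.
- Otherwise it stops.

A *thread of $W$* is a thread along the walk of $W$. It *succeeds* if it reaches the end. We need two observations.

**(T1)** The open scan of $y$ succeeds if and only if $q_0\in y\cdot Q$ and the thread of $y$ from $q_0$ succeeds. They then have the same cuts, counting position 0 as a cut. Indeed, $p\in S_{c+1}$ says exactly that the current run will survive or accept again.

**(T2)** The thread of $W$ from $q\in W\cdot Q$ is the tail of the thread of $uW$ from $q_0$, for any $u$ with $\delta(q_0,u)=q$. Indeed, by backward induction, the run on $u$ stays inside the sets of the walk.

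## 3. Upper bounds

**Proposition 3.** $\lambda^{\rm w}_{\rm sem}(n)\le(n+3)3^{n-1}+n$.

*Proof.* Let $W$ be a shortest occurring word with a forced gap $o$. Let $k=|W|$, and let $S_0,\dots,S_k$ be its walk. Consider the threads from $q_0$ of all words $uW$. Label the gaps $c<k$ of $W$ as follows.

- For $c<o$, the label is $(S_c,P_c)$, where $P_c\subseteq S_c$ is the set of states of the threads that reach gap $c$.
- For $c\ge o$, the label is $(S_c,P_c,p_c)$. Here $P_c$ records only the threads that did not cut at $o$, and $p_c$ is the common state of those that did.

The threads that cut at $o$ succeed, because $W$ occurs. No other thread succeeds, because $o$ is forced. Hence $p_c\in S_c\setminus P_c$, and there are at most $3^n+n3^{n-1}$ labels.

Suppose gaps $c<c'$ have the same label, and delete the letters between them. Since $S_c=S_{c'}$, the sets at all remaining positions are unchanged, including the positions inside $u$. So every thread is unchanged up to gap $c$. It then continues as a thread in the same state did from gap $c'$.

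If $c'<o$, some thread from $P_{c'}$ succeeds, and all that succeed cut at $o$. If $c\ge o$, the thread from $p_{c'}$ succeeds and those from $P_{c'}$ do not. In both cases the shorter word occurs and has a forced gap, a contradiction.

Thus $k\le(n+3)3^{n-1}$. Apply Lemma 2. ∎

**Proposition 4.** $\lambda^{\rm w}_{\rm mod}(n)\le 2n3^n$.

*Proof.* Let $(W,o)$ be a shortest witnessed model-certified window, with $k=|W|$. Fix a completely tokenizable input $uWv$. For $1\le c\le k$ define:

- $q_c$, the state at gap $c$ of the run of the token containing $w_{c-1}$;
- $R_c$, the set of states at gap $c$ of the surviving runs from the starts of all earlier tokens;
- $B_c$, the set of states that carry an origin other than $o$ in $\Omega_c$.

We claim that $R_c\subseteq B_c$. A run that began before the window is represented by the origin "before". A token that begins inside the window is seeded, because it begins at gap 0 or, inductively, the accepting state of its predecessor is in the cloud. Finally, by (F1), all tokens contributing to $R_c$ begin before gap $o$. This proves the claim, so there are at most $n3^n$ triples $(q_c,R_c,B_c)$.

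Suppose gaps $c<c'$ have equal triples, with $c'\le o$ or $c>o$. Delete the letters between them.

Since $q_c=q_{c'}$, the tokenization splices to a factorization into tokens. Since also $R_c=R_{c'}$, no factor's run accepts after that factor ends. The spliced factorization is therefore the maximal-munch tokenization, and the shorter window occurs.

If $c'\le o$, the clouds at $c$ and $c'$ occupy the same states. If $c>o$, both have origin $o$ at $q_c$ and their other origins on $B_c$. In either case the remaining letters produce the same seeds and kill the same runs. The shorter window is thus model-certified, a contradiction. Hence $k\le 2n3^n$. ∎

Without the witness requirement, no thread has to be kept alive. This allows us to treat the threads two at a time.

**Proposition 5.** $\lambda_{\rm sem}(n)\le n^32^n$.

*Proof.* Let $(W,o)$ be certified. By prepending a letter, assume $o\ge1$.

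Choose a minimal nonempty family $\mathcal R\subseteq\{z\cdot Q:z\in\Sigma^*\}$ closed under all maps $S\mapsto a\cdot S$. By minimality, for all $S,S'\in\mathcal R$ there is a word $y$ with $y\cdot S'=S$.

Call a node *viable* if it starts a successful thread of some word, possibly empty. Call a thread *lost* once it stops or is at a node that is not viable. A lost thread never reaches a viable node again.

*Claim. From each $S\in\mathcal R$ there is a walk inside $\mathcal R$ such that all threads not lost by its end cut at one common step.*

Choose $y$ with $yW\cdot S=S$, and take the walk from $S$ to $S$ that spells $yW$. A thread not lost at its end extends to a successful thread of some word $yWz$. By (T1) and (T2), it is the tail of a successful open scan of some $uyWz$. It therefore cuts at the forced gap $o$ of $W$. This proves the claim.

Start at any $S\in\mathcal R$, with threads at all nodes $(S,q)$. Build a walk in three stages.

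1. While two distinct viable nodes are occupied, pick two. Append a shortest walk inside $\mathcal R$ on which their threads meet or one is lost. The claim provides such a walk. A shortest one repeats no configuration $(S,\{q,q'\})$, so it has at most $\binom n2 2^{n-2}$ steps. There are at most $n-1$ rounds.
2. If a viable node is still occupied, append a shortest walk inside $\mathcal R$ on which its thread cuts or is lost. It exists by the claim and has at most $n2^{n-1}$ steps.
3. Append a shortest walk to $Q$. It has fewer than $2^n$ steps.

The result is the walk of a word $W'$. If every thread is lost, then $W'$ is nonempty and does not occur. Otherwise every successful thread takes the cut of stage 2. That cut is not at the last gap, since no thread cuts on entering $Q$.

In both cases $W'$ has a forced gap. Lemma 2 gives a certified window of length at most

$$(n-1)\binom n2 2^{n-2}+n2^{n-1}+2^n+n\le n^32^n. \qquad ∎$$

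## 4. A large memory with a small controller

Both lower bounds use the following machine. Fix $\kappa\in\{2,3\}$ and $h\ge2$, and put

$$M=\kappa h,\qquad N_\kappa=\frac{M!}{(h!)^\kappa}\ge\frac{\kappa^M}{(M+1)^{\kappa-1}}. \tag{1}$$

The inequality holds because $N_\kappa$ is the largest of at most $(M+1)^{\kappa-1}$ multinomial coefficients with sum $\kappa^M$.

The *cells* of the machine are a data ring $D_i$ ($i\in\mathbb Z_M$), a work ring $E_j$ ($j\in\mathbb Z_{2\ell}$), a *hand* $\ast$ and a *probe* $\diamond$. Its alphabet has thirteen letters:

$$\Gamma=\{\mathtt r,\mathtt f,\mathtt g,\mathtt d,\mathtt m,\mathtt p,\mathtt t,\mathtt c,\mathtt n\},\qquad \Delta=\Gamma\cup\{\mathtt a,\mathtt b,\mathtt s,\mathtt e\}.$$

Each letter $\gamma$ acts by a permutation $\pi_\gamma$ of the cells.

- The letter $\mathtt r$ maps $D_i$ to $D_{i+1}$.
- Every other letter reflects the data ring, mapping $D_i$ to $D_{-i}$.
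- In addition, $\mathtt f$ maps $E_j$ to $E_{j+1}$, and $\mathtt g$ maps $E_j$ to $E_{j-1}$.
- In addition, $\mathtt d$, $\mathtt m$ and $\mathtt p$ exchange the hand with $D_0$, $E_0$ and the probe, respectively.

All other cells are fixed. The reflection serves only to make the binary coding of Section 7 cheap.

A *memory* assigns a value in $\{0,1,2\}$ to each cell. A letter $\gamma$ moves the values along $\pi_\gamma$. Furthermore, $\mathtt c$ sets the hand to 0 and $\mathtt b$ sets it to 2. The *initial memory* is all 0 for $\kappa=2$ and all 1 for $\kappa=3$.

A word is *legal* if, when it is executed from the initial memory, the hand holds 0 whenever $\mathtt t$ is read, and the probe never holds 2. The *instructions* are the elements of $I=\Gamma\cup\{\mathtt{ab}\}$. We regard words over $I$ as words over $\Delta$.

**Lemma 6.** *For a suitable $\ell=O(\log h)$ there is a partial DFA $K$ over $I$ with $O(\log h)$ states, all reachable, with the following properties.*

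1. *It has an initial state $k_0$ and a single final state $k_f\ne k_0$, entered only on $\mathtt n$. For $\kappa=2$ it does not use $\mathtt p$.*
2. *Some legal word of $L(K)$ leaves every cell holding 0.*
3. *Every legal word of $L(K)$ has length at least $N_\kappa$.*

*Proof.* **Commands.** The reflection is an involution and commutes with the other effects of all letters except $\mathtt r$. We pad each $\mathtt r$-free command below to even length with $\mathtt n$, and may then ignore the reflection.

An *assertion* is a word that changes nothing and violates legality exactly when a stated condition is false.

- The word $\mathtt{dtd}$ asserts that $D_0$ holds 0, and $\mathtt{dppd}$ asserts that it holds at most 1.
- The words $\mathtt{dcd}$ and $\mathtt{dabd}$ write 0 and 2 into $D_0$.
- With $\mathtt m$ in place of $\mathtt d$, these words act on $E_0$.
- The word $\mathtt{mgmfm}$ exchanges the values of $E_0$ and $E_1$.

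All these commands preserve the hand.

**The algorithm.** Regard the data ring as an array $B[0..M-1]$, and keep its current rotation in a counter. Using $\mathtt r$, we can bring any entry to $D_0$. Two entries can be exchanged by three exchanges with the hand, which restore the hand.

Let $V=\{0,2\}$ for $\kappa=2$, and $V=\{0,1,2\}$ for $\kappa=3$. The algorithm has three phases.

1. Write the nondecreasing array with $h$ copies of each value in $V$. For $\kappa=3$, the 1s are already present.
2. Until the array is nonincreasing, replace it by its next rearrangement in lexicographic order. To do so, find the largest $i$ with $B[i]<B[i+1]$ and the largest $j$ with $B[j]>B[i]$, exchange these entries, and reverse $B[i+1..M-1]$ [10, Algorithm L].
3. Write 0 into every entry.

Phase 2 visits all $N_\kappa$ rearrangements. It needs to read entries, although only upper bounds can be asserted. Between exchanges, however, the entries sum to exactly $M$.

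To read $B[i]$, go through all indices $j$. Guess $g_j\in V$, assert $B[j]\le g_j$, and add $g_j$ to a running sum. (No assertion is needed for $g_j=2$.) Abort unless the final sum is $M$, and return $g_i$. If all assertions are true, equality of the sums forces $g_j=B[j]$ for every $j$. Conversely, the correct guesses always pass.

The algorithm stores a constant number of integers of size $O(M)$. It is therefore carried out by a nondeterministic Turing machine that is independent of $h$, has one binary work tape, and issues data commands as it runs. Started on a tape encoding $h$, this machine stays within $\ell=O(\log h)$ squares as long as its assertions are true.

**The controller.** Store each tape square in two adjacent work cells, as (zero, nonzero) for bit 0 and (nonzero, zero) for bit 1. Keep the scanned square at $E_0,E_1$.

The controller reads a bit by guessing it and asserting that the corresponding cell holds 0. It flips the bit by exchanging the two cells, and moves the head by $\mathtt{ff}$ or $\mathtt{gg}$. This simulation needs a constant number of states. Each binary guess is announced by $\mathtt{nn}$ or $\mathtt{fg}$. Neither word changes the memory, and the announcements make the controller deterministic.

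A fixed prologue of length $O(\ell)$ writes the initial tape. A fixed epilogue of length $O(\ell)$ clears the work ring and the hand, clears the probe by $\mathtt{pc}$ if $\kappa=3$, and ends with $\mathtt n$.

Correct guesses give property 2. Every legal accepted word simulates the algorithm with all reads correct, so the array passes through $N_\kappa$ different values. This gives property 3. ∎

In both token automata below, the cells are states and $Z$ is an accepting state. The transitions from a cell $x$ are

$$\delta(x,\gamma)=\pi_\gamma(x),\quad\text{except that }\delta(\ast,\mathtt t)=Z\text{ and }\delta(\ast,\mathtt c)\text{ is undefined.} \tag{2}$$

Thus runs move through the cells as values do. A run that enters the hand from outside the cells is *armed*. It is *silent* if it then dies, within the word being scanned, without accepting again.

## 5. The lower bound with base 2

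Take $\kappa=2$, and number the states of $K$ by $0,\dots,|K|-1$. The automaton $A_2$ over $\Delta$ has as states the cells, the states of $K$, the states $q_0,Y,Z$, and states $G_i,J_i$ for $0\le i\le2|K|-2$. The accepting states are $Y$, $Z$ and all states of $K$.

Call $Z$, the $J_i$ and the states of $K$ the *control states*. Besides (2), the transitions are as follows.

- $q_0\xrightarrow{\mathtt e}Y$, and $Y$ loops on every letter except $\mathtt e$.
- $q_0\xrightarrow{\mathtt a}G_0$, $\;G_i\xrightarrow{\mathtt n}G_{i+1}$, and $G_{2j}\xrightarrow{\mathtt b}j$ for each state $j$ of $K$.
- The $\Gamma$-transitions of $K$ are kept. Each transition $k\xrightarrow{\mathtt{ab}}j$ is replaced by $k\xrightarrow{\mathtt a}J_{2j}$.
- $J_i\xrightarrow{\mathtt n}J_{i-1}$ for $i\ge1$, and $J_0\xrightarrow{\mathtt b}\ast$.
- The letter $\mathtt s$ sends every control state to $k_0$, and $\mathtt e$ is undefined at $k_f$. All remaining transitions from control states go to $Z$.

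After deleting any unreachable $J_i$, all states are live. For $w\in L(K)$, obtain $\hat w$ by replacing each instruction $\mathtt{ab}$ by $\mathtt a\mathtt n^{2j}\mathtt b$, where $j$ is its target in $K$. The words $w$ and $\hat w$ have the same effect on the memory.

**Proposition 7.** *For $A_2$, every certified window has length at least $N_2$. Some window $W$ is model-certified and $\mathtt eW$ occurs.*

*Proof.* For every $W$, the input $\mathtt eW$ is completely tokenizable, and its tokens begin exactly at the letters $\mathtt e$. So a forced gap must precede an $\mathtt e$. The lower bound therefore follows from the next claim. Note that $\delta(q_0,\mathtt{abb})=Z$.

*Claim. If $|W|<N_2$, the open scan of $\mathtt{abb}\,W$ succeeds and never cuts before an $\mathtt e$.*

Consider a piece whose run visits an accepting control state, as the first one does. If the run dies, the scan cuts at its last visit to such a state $k$. The transitions leave two possibilities.

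(i) $k=k_f$, and the next letter is $\mathtt e$.

(ii) $K$ has a transition $k\xrightarrow{\mathtt{ab}}j$, the next letters are $\mathtt a\mathtt n^{2j}\mathtt b$, and the resulting armed run is silent.

In case (ii), the next piece reads those letters and reaches $j$, so the argument repeats. It remains to exclude (i).

Suppose (i) happens, and follow the state of the current piece up to the first such cut. The state is $Z$ at gap 0 of $W$. No cut happens at $Z$, and only $\mathtt s$ leaves $Z$. So $W$ has a factor $\mathtt sw'$ ending at the cut, with no $\mathtt s$ in $w'$.

After this $\mathtt s$, the state is never $Z$. Nor is it a cell or a $J_i$: each of these pieces ends in an accepting state, and without $\mathtt s$ the only accepting state reachable from a cell or a $J_i$ is $Z$. Hence the state is $k_0$ after the $\mathtt s$. The scan then proceeds only by $\Gamma$-transitions of $K$ and cuts of type (ii). Therefore $w'=\hat w$ for some $w\in L(K)$.

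Execute $w$ from the all-zero memory. Up to the first violation of legality, every cell holding 2 is occupied by an armed run from one of these cuts. An illegal $\mathtt t$ would send that run to $Z$, although it is silent. The probe stays 0 because $w$ contains no $\mathtt p$. Thus $w$ is legal and $|W|\ge N_2$, which proves the claim.

For the model certificate, choose $z\in\Gamma^*$ that kills the runs from all cells, by bringing each to the hand and applying $\mathtt c$. Take $w$ from Lemma 6(2), and put $W=z\,\mathtt s\,\hat w\,\mathtt e$.

After $z\mathtt s$, the cloud occupies $\{k_0,Y\}$. After each instruction of $w$, it occupies exactly $Y$, the current state of $K$, and the cells holding 2. Indeed, legality keeps runs out of $Z$, and on $\mathtt a\mathtt n^{2j}\mathtt b$ the old control run enters the hand while the seed reaches $j$.

After $\hat w$, the cloud occupies $\{k_f,Y\}$. Both states die on $\mathtt e$, and only the final seed remains. ∎

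## 6. The lower bound with base 3

Take $\kappa=3$. A cell will hold 1 when it is occupied by a run that began before the window, and 2 when it is occupied by an armed run. Certification forbids runs of the first kind to reach $Z$. The existence of a witness forbids runs of the second kind to accept at all, so an accepting probe distinguishes the two.

The automaton $A_3$ over $\Delta$ has three parts.

**Cells.** These follow (2). The probe accepts, and the other cells do not.

**Monitor.** Its states are $Z$, a state $k_{\mathtt s}$, the states of $K$, and an intermediate state for each $\mathtt{ab}$-transition. It has the transitions of $K$ and the transition $k_{\mathtt s}\xrightarrow{\mathtt b}k_0$. The letter $\mathtt s$ sends every monitor state to $k_{\mathtt s}$, and $\mathtt e$ is undefined at $k_f$. All remaining transitions go to $Z$. Every monitor state except $k_f$ accepts.

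For a word $U$ without $\mathtt e$,

$$\delta(Z,U)=k_f\iff U\text{ ends with a word of }\mathtt{sb}\,L(K). \tag{3}$$

**Front.** Its states are $q_0$ and $G_i,Y_i,Y_i'$ for $i\in\{0,1\}$. Of these, $Y_0$, $Y_1$ and $Y_0'$ accept. A dash below means undefined.

| | $\mathtt a$ | $\mathtt b$ | $\mathtt s$ | $\mathtt e$ | $\gamma\in\Gamma$ |
|---|---|---|---|---|---|
| $q_0$ | $G_1$ | $Y_0$ | $G_1$ | $Z$ | – |
| $G_i$ | $G_{1-i}$ | $Y_i$ | $G_{1-i}$ | – | – |
| $Y_i$ | $Y_i'$ | $Z$ | $k_{\mathtt s}$ | – | $Y_i$ |
| $Y_i'$ | $Z$ | $\ast$ | $k_{\mathtt s}$ | $Z$ | $Z$ |

All states are live, and no run returns to the front after leaving it. The index $i$ provides two tokenizations whose boundaries disagree everywhere except before $\mathtt e$.

**Lemma 8.** *Let $y=\alpha\,\mathtt b\,w\,z$, where $\alpha\in\{\mathtt a,\mathtt s\}^*$ and $w$ is the longest prefix of $wz$ in $I^*$. To each $\mathtt{ab}$ in $w$ associate its armed run, the run from $\ast$ on the rest of $y$.*

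(a) *If the open scan of $y$ succeeds, so does that of $\mathtt ay$. The only position of $y$ at which both can cut is the start of $z$. If both cut there, all armed runs are silent and $z=\mathtt eV$ with $\delta(Z,V)$ defined.*

(b) *If all armed runs are silent and $z=\mathtt e$, both scans succeed.*

*Proof.* The state $q_0$ reads only $\mathtt a,\mathtt b,\mathtt s,\mathtt e$. Each of these letters sends every accepting state outside the front to an accepting state. So no piece can start at a run's last acceptance if that acceptance is outside the front. This gives:

**(O)** Once the current run accepts outside the front, the scan succeeds with no further cut if that run survives, and fails otherwise.

Let $i=|\alpha|\bmod2$. After $\alpha\mathtt b$, the current run is in $Y_i$. Suppose it is in $Y_i$ just before an $\mathtt{ab}$ of $w$. It continues through $Y_i'$ as the associated armed run.

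If that armed run is silent, the last acceptance was before the $\mathtt a$ when $i=1$, and before the $\mathtt b$ when $i=0$. The scan cuts there. The next piece reads $\mathtt{ab}$ or $\mathtt b$, respectively, and is again in $Y_i$.

If the armed run is not silent, it survives or accepts. By (O), the scan either succeeds with no further cut or fails, and the outcome is independent of $i$.

If all armed runs are silent, the current run is in $Y_i$ after $w$. There are three cases.

- If $z$ is empty or $z=\mathtt a$, the scan succeeds with no further cut.
- If $z=\mathtt eV$, the scan cuts before $z$ and enters $Z$. By (O), it succeeds exactly when $\delta(Z,V)$ is defined, with no further cut.
- Otherwise $z$ begins with $\mathtt b$, with $\mathtt s$, or with $\mathtt a\gamma$ for some $\gamma\ne\mathtt b$. The run enters $Z$ or $k_{\mathtt s}$, independently of $i$, and (O) applies.

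Prepending $\mathtt a$ flips $i$, and the start of $y$ is then no longer a cut. Both statements follow. ∎

**Proposition 9.** *For $A_3$, every witnessed certified window has length at least $N_3$. Some window $W$ is model-certified and $\mathtt aW$ occurs.*

*Proof.* Let $(W,o)$ be witnessed and certified. Choose $u$ such that the open scan of $y=uW$ succeeds. By the table, there are three possible forms of $y$.

- If $y\in\{\mathtt a,\mathtt s\}^+$, the scan of $\mathtt ay$ succeeds with no cut in $y$. This is impossible, since $o$ is forced.
- If $y$ begins with $\mathtt e$, its only cut is position 0, by (O). Then $u$ is empty and $o=0$.
- Otherwise $y=\alpha\mathtt bwz$ as in Lemma 8. The scans of $y$ and $\mathtt ay$ both cut at $o$. So $o$ is the start of $z$, the word $z$ begins with $\mathtt e$, and all armed runs are silent.

In both possible cases, $W=U\mathtt eV$, where $|U|=o$, the word $U$ contains no $\mathtt e$, and $\delta(Z,V)$ is defined. It follows that

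$$\delta(q,U\mathtt e)\ne Z\quad\text{for every state }q\ne q_0. \tag{4}$$

Otherwise, take a nonempty word $u'$ leading to $q$. The open scan of $u'W$ would succeed with no cut in $W$.

Apply (4) to $q=Z$. Every monitor state except $k_f$ goes to $Z$ on $\mathtt e$, so $\delta(Z,U)=k_f$. In particular $U$ is nonempty. We are therefore in the third case, and $U$ is a suffix of $\alpha\mathtt bw$. The only possible factor $\mathtt{sb}$ of that word ends at the displayed $\mathtt b$. By (3),

$$U=\alpha'\mathtt bw,\qquad \alpha'\in\{\mathtt a,\mathtt s\}^+,\qquad w\in L(K).$$

Start a run in every cell at gap 0. The word $\alpha'\mathtt b$ permutes the cells, so these runs occupy all cells when $w$ begins.

Execute $w$ from the all-one memory. Up to the first violation of legality, each cell holding 1 is occupied by one of these runs, and each cell holding 2 is occupied by an armed run. A violation could take two forms.

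- The letter $\mathtt t$ is read while the hand holds 1. Then a run from a cell enters $Z$ and stays there through the rest of $w\mathtt e$, contrary to (4).
- The letter $\mathtt t$ is read while the hand holds 2, or the probe receives a 2. Then an armed run accepts, although it is silent.

Hence $w$ is legal, and $|W|\ge N_3$.

For existence, take $w$ from Lemma 6(2) and put $W=\mathtt{sb}\,w\,\mathtt e$. Its armed runs occupy only cells holding 2. They never accept, by legality, and are dead by the end of $w$. So $\mathtt aW$ occurs, by Lemma 8(b).

After $\mathtt{sb}$, the cloud occupies $k_0$, $Y_0$, $Y_1$ and all cells. After each instruction of $w$, it occupies exactly the current state of $K$, the states $Y_0,Y_1$, and the cells with nonzero value. For letters of $\Gamma$, this follows from legality and the absence of seeds. On $\mathtt{ab}$, the runs at $Y_0,Y_1$ enter the hand, and the two seeds restore $Y_1$ and $Y_0$.

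After $w$, the cloud occupies $\{k_f,Y_0,Y_1\}$. All three states die on $\mathtt e$, leaving only the final seed. ∎

## 7. Reduction to two symbols

A standard binary encoding multiplies the number of states by a constant, which would change the base. The following encoding leaves all but two data cells unexpanded.

Let $\Sigma\supseteq\{0,1\}$, and treat every symbol other than 1 as 0. List $\Delta\setminus\{\mathtt r\}$ as $\gamma_0,\dots,\gamma_{11}$. A *codeword* is any word $0^i1$ with $i\ge0$. It decodes to $\mathtt r$ if $i$ is odd, and to $\gamma_{(i/2)\bmod12}$ if $i$ is even.

**Lemma 10.** *Let $X\subseteq\Delta^+$ be the language of a token automaton with $M+O(\log h)$ states, including $M$ non-accepting data cells that follow (2). Let $X'\subseteq\Sigma^+$ consist of the concatenations of codewords that decode to words of $X$.*

(a) *$X'$ has a token automaton with at most $M+O(\log h)$ states.*

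(b) *A certified window $W'$ for $X'$ yields a certified window for $X$ that is no longer and that occurs if and only if $W'$ does.*

(c) *If $(W,o)$ is model-certified for $X$ and $\gamma W$ occurs for some letter $\gamma$, then $X'$ has a witnessed model-certified window.*

*Proof.* (a) Call $D_i$ *far* if $i\notin\{0,-1\}$. On far cells put

$$D_i\xrightarrow{0}D_{-1-i},\qquad D_i\xrightarrow{1}D_{-i}.$$

The symbol 0 acts as an involution of the far cells. So $0^j1$ sends $D_i$ to $D_{-i}$ for even $j$ and to $D_{i+1}$ for odd $j$. These are the actions of the decoded letters.

Replace each other state $q$ by states $(q,j)$ for $0\le j\le24$, identifying $q$ with $(q,0)$. The symbol 0 increments $j$, with 24 followed by 1. The symbol 1 applies to $q$ the letter decoded from $0^j1$. Only the states $(q,0)$ with $q\in F$ accept.

Decoding has period 24, so this automaton accepts $X'$. Delete any states that are not live.

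Every token of $X'$ ends at the end of a codeword. Thus factorizations and maximal-munch tokenizations of concatenations of codewords correspond exactly to those of the decoded words. We use this in both remaining parts.

(b) Suppose $W'$ does not occur. Append a 1 unless it already ends in 1, and decode. The result has length at most $|W'|$. It does not occur, since an occurrence would lift to one of $W'$.

Suppose instead that $W'$ occurs. Fix an occurrence, let $W''$ be the concatenation of the codewords that meet it, and let $W$ be the decoding of $W''$. Then $W$ occurs and $|W|\le|W'|$. The origin of $W'$ is the start of one of these codewords, which defines a gap $o$ of $W$.

Every occurrence of $W$ lifts to one of $W''$. The last symbol of $W'$ lies in the last codeword of $W''$. Hence $(W,o)$ is certified.

(c) Let $W''$ be an encoding of $W$. The word $1W''$ occurs because $\gamma W$ does. In every word of $(X')^*$ containing $1W''$, the leading 1 aligns $W''$ with the codewords. By (F2), the word $1W''$ is model-certified at the start of the codeword of $w_o$. ∎

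**Proof of the Main Theorem.** The upper bounds are Propositions 3–5 and [1, Corollary 1].

For the lower bounds, apply Lemma 10 to $A_2$ and $A_3$. Each resulting automaton has a witnessed model-certified window, and hence windows of all four kinds. For the first, every certified window has length at least $N_2$. For the second, every witnessed certified window has length at least $N_3$. By (F1), these bounds also apply to the corresponding model-certified windows.

The automata have at most $\kappa h+O(\log h)$ states. For every sufficiently large $n$ we can therefore choose $h$ so that they have at most $n$ states and $M=\kappa h\ge n-O(\log n)$. By (1), $N_\kappa\ge\kappa^n/n^{O(1)}$. ∎

**Proof of the Corollary.** Delete the state $Y$ from $A_2$, and let $X$ be the resulting language. The claim in Proposition 7 does not use $Y$, so every word shorter than $N_2$ still occurs.

The cloud of the word $z\mathtt s\hat w\mathtt e$ from that proof evolves as before, apart from $Y$, since the states of $K$ accept. It now ends empty. By (F2), this word is not a factor of a word of $X^*$.

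Apply Lemma 10 with $\Sigma=\{0,1\}$. By part (b), every binary word shorter than $N_2$ occurs and so is a factor of a word of $(X')^*$. An encoding of $z\mathtt s\hat w\mathtt e$, preceded by 1, is not such a factor.

On the states $Q'$ of the binary automaton, form an NFA with the transitions $q\xrightarrow{a}\delta(q,a)$ and, for accepting $q$, also $q\xrightarrow{a}\delta(q_0,a)$. The image of $Q'$ under a word is the set of states occupied by its cloud. By (F2), the mortal words are exactly the words that are not factors of words of $(X')^*$. So a mortal word exists, and with $h$ chosen as above, every mortal word has length at least $N_2\ge2^n/n^{O(1)}$. ∎
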